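\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}

\begin{document}

\title[The Chang--Wilson--Wolff Bellman function by hand]
{On the Bellman function for the Chang--Wilson--Wolff theorem:\\ a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nazarov, Vasyunin, and Volberg studied the largest possible measure of the set $\{f\ge x\}$ when $f$ has mean zero and dyadic square function at most $1$. They found it exactly for $x\le1$ and up to a constant factor for $x\ge\sqrt3$. Their proof rests on four inequalities verified by computer. We give a short proof of the whole theorem that needs no computer. Two of the four inequalities are replaced by a single exchange inequality, which comes down to the monotonicity of a rational function of one variable. The other two turn out to be unnecessary.
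\end{abstract}

\keywords{Bellman function, dyadic square function, Chang--Wilson--Wolff theorem, nonlinear mean}

\maketitle

\setcounter{section}{-1}
\section{Level 0: How to read this paper}

\subsection{Organization}
The text is arranged in levels, as in \cite{NVV}, so that the two proofs are easy to compare. Level~1 states the theorem. Level~2 derives it from a few auxiliary statements. Level~3 proves those statements, assuming elementary inequalities that are checked on Level~4. No result of \cite{NVV} is used without proof, and all computations are done in the text.

\subsection{Notation used throughout}
\begin{itemize}
\item Test functions and the Bellman function $\B$ are defined on Level~\ref{level1}.
\item The mean $M$ and the function $\A$ are defined in Section~\ref{bridge}.
\item $X(x,\tau)=(x+\tau)/\sqrt{1-\tau^2}$ for $|\tau|<1$.
\item $\Phi(x)=\int_x^\infty e^{-u^2/2}\,du$.
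\item $\wt\B(x)=1$ for $x\le0$, and $\wt\B(x)=1/(1+x^2)$ for $x\ge0$. This is the bound in Cantelli's inequality.
\end{itemize}

\section{Level 1: The problem and the theorem}
\label{level1}

By a theorem of Chang, Wilson, and Wolff \cite{CWW}, a function with bounded square function has sub-Gaussian tails. We are concerned with the exact form of this estimate in the dyadic case.

Let $\mu$ be Lebesgue measure on $I=[0,1]$. For a dyadic interval $J\subset I$, the Haar function $h_J$ is $-1$ on the left half of $J$, $+1$ on the right half, and $0$ elsewhere. An integrable function with mean zero has an expansion $f=\sum_Ja_Jh_J$, and its square function is $Sf=(\sum_Ja_J^2h_J^2)^{1/2}$. Call such an $f$ a \emph{test function} if $Sf\le1$ almost everywhere, and put
$$
\B(x)=\sup\bigl\{\mu\{f\ge x\}\colon f\text{ is a test function}\bigr\},\qquad x\in\R .
$$
Let $\A\colon[0,\frac12]\to[0,1]$ be the ``dyadic suspension bridge'' of \cite{NVV}, whose construction is recalled in Section~\ref{bridge}.

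\medskip\noindent
\textbf{Theorem} (Nazarov, Vasyunin, and Volberg \cite{NVV})\textbf{.}
\begin{itemize}
\item $\B$ is continuous and non-increasing on $\R$.
\item $\B=1$ on $(-\infty,0]$, and $\B$ decreases strictly on $[0,\infty)$.
\item $\B=1-\A^{-1}$ on $[0,1]$.
\item Whenever $x\in[0,1]$ and $\B(x)$ is a binary rational, the supremum is attained by an explicit finite Haar sum.
\item $\B=c\Phi$ on $[\sqrt3,\infty)$ for some constant $c>0$.
\end{itemize}
\medskip

We also show that $\B'$ jumps on a dense subset of $[0,1]$, as announced in the abstract of \cite{NVV}. Like that paper, we determine neither $c$ nor the values of $\B$ on $(1,\sqrt3)$.

The framework below is that of \cite{NVV}. This includes the mean $M$, the Bellman inequality, the extremal functions, the supersolution \eqref{cand}, the induction over dyadic grids, and the argument for $x\ge\sqrt3$. The hard part is to verify that \eqref{cand} is a supersolution, and here we make two changes.

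First, we prove the exchange inequality \eqref{exch}. The computer-assisted inequality of \cite[\S4.3]{NVV} is a special case of it, and that of \cite[\S4.4]{NVV} is an immediate consequence. Second, we treat all pairs $a<1<b$ in the Bellman inequality by one comparison with the pair $(a,1)$. This removes the need for the monotonicity of $\A(t)/t$, for the computer-assisted inequalities of \cite[\S\S4.5, 4.6]{NVV}, and for the numerical inequality of \cite[\S5]{NVV}.

A smaller saving comes from reading off all the regularity of $\B$ from one integral formula. That formula expresses the differential Bellman inequality of \cite[\S2.4]{NVV} in the sense of distributions. Distributional derivatives are used for a similar difference inequality in \cite{HIV}. Finally, the midpoint inequality \eqref{mid} has linear relatives for Takagi-type functions; see \cite{Al} and, for a connection with square functions, \cite{AI}.

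\section{Level 2: Definitions, auxiliary statements, and the proof}

\subsection{The mean $M$ and the bridge $\A$}
\label{bridge}
Put
$$
M[a,b]=\frac{a+b}{\sqrt{4+(a-b)^2}} .
$$
This function is symmetric, $M[a,a]=a$, and $M[a,b]\le\frac{a+b}2$ for $a,b\ge0$. Moreover,
\begin{equation}
\label{Mfacts}
\frac1{M[a,b]^2}-1=\frac{4(1-ab)}{(a+b)^2},\qquad
\frac{\partial M}{\partial b}=\frac{4+2a^2-2ab}{(4+(a-b)^2)^{3/2}},
\end{equation}
the first formula being valid for $a+b\ne0$. In particular, both partial derivatives of $M$ lie in $(0,\frac34]$ on $[0,1]^2$.

For $n\ge1$ let $D_n=2^{-n}\mathbb Z\cap[0,\frac12]$, and let $D=\bigcup_nD_n$. Define $\A$ on $D$ recursively by $\A(0)=0$, $\A(\frac12)=1$, and
\begin{equation}
\label{rec}
\A\Bigl(\frac{s+t}2\Bigr)=M[\A(s),\A(t)]\quad\text{for neighboring points $s,t$ of $D_n$.}
\end{equation}
By induction, the increments of $\A$ between neighboring points of $D_n$ lie in $(0,(\frac34)^{n-1}]$, and $\A(t)\le2t$ on $D_n$. Hence $\A$ extends to an increasing homeomorphism of $[0,\frac12]$ onto $[0,1]$ with $\A(t)\le2t$.

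The key property of $M$ is the \emph{exchange inequality}, proved in Section~\ref{exchproof}. If $0\le x_1\le x_2\le x_3\le x_4\le1$, then
\begin{equation}
\label{exch}
M\bigl[M[x_1,x_2],M[x_3,x_4]\bigr]\le M\bigl[M[x_1,x_4],M[x_2,x_3]\bigr],
\end{equation}
and the inequality is strict if $x_1<x_2$ and $x_3<x_4$. In Section~\ref{midproof} we deduce from it that
\begin{equation}
\label{mid}
\A\Bigl(\frac{s+t}2\Bigr)\ge M[\A(s),\A(t)]\quad\text{for all }s,t\in[0,\tfrac12].
\end{equation}

\subsection{The Bellman inequality and the extremal functions}
\label{glue}
Each pair $(a,b)\in\R^2$ can be written uniquely as $a=X(x,-\tau)$, $b=X(x,\tau)$, namely with
$$
x=M[a,b],\qquad\tau=\frac{b-a}{\sqrt{4+(b-a)^2}} .
$$
Given test functions $f$ and $g$, glue them into
$$
F(u)=\begin{cases}
-\tau+\sqrt{1-\tau^2}\,g(2u),&0\le u<\frac12,\\
\phantom{-}\tau+\sqrt{1-\tau^2}\,f(2u-1),&\frac12\le u\le1 .
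\end{cases}
$$
Then $F$ has mean zero, $(SF)^2\le\tau^2+(1-\tau^2)=1$, and
$$
\mu\{F\ge M[a,b]\}=\tfrac12\bigl(\mu\{f\ge a\}+\mu\{g\ge b\}\bigr).
$$
Taking suprema, we see that $B=\B$ satisfies the \emph{Bellman inequality}
\begin{equation}
\label{bell}
2B(M[a,b])\ge B(a)+B(b).
\end{equation}
Its equivalent form is
\begin{equation}
\label{bell2}
2B(x)\ge B(X(x,-\tau))+B(X(x,\tau)),\qquad0\le\tau<1 .
\end{equation}

Now start from $F_0=0$ and $F_{1/2}=h_I$. For neighbors $s<t$ in $D_n$, let $F_{(s+t)/2}$ be the result of gluing $f=F_s$ and $g=F_t$ with $a=\A(s)$ and $b=\A(t)$. These test functions are finite Haar sums, and by \eqref{rec},
\begin{equation}
\label{lower}
\B(\A(t))\ge\mu\{F_t\ge\A(t)\}=1-t,\qquad t\in D .
\end{equation}

\subsection{$\B$ lies below every supersolution}
\label{super}
A \emph{supersolution} is a continuous non-increasing function $B\colon\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and satisfies the Bellman inequality. We claim that $\B\le B$ for every such $B$.

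Fix a test function $f$, a point $x$, and a number $v>1$. Put
$$
f_n=\sum_{\mu(J)>2^{-n}}a_Jh_J,\qquad\xi_n=\frac{x-f_n}{\sqrt{v-(Sf_n)^2}} .
$$
On a dyadic interval $J$ of length $2^{-n}$ the function $\xi_n$ is constant. On the two halves of $J$ we have $\xi_{n+1}=X(\xi_n,\pm\tau)$, where $\tau=a_J/\sqrt{v-(Sf_n)^2}\in(-1,1)$. So $\int_IB(\xi_n)$ is non-increasing in $n$. Since $f_n\to f$ almost everywhere, $B(\xi_n)\to1$ almost everywhere on $\{f\ge x\}$. Fatou's lemma gives $\mu\{f\ge x\}\le B(\xi_0)=B(x/\sqrt v)$, and the claim follows as $v\to1$.

When checking that a function is a supersolution, it is enough to verify \eqref{bell} for $a,b\ge0$. Indeed, \eqref{bell2} is trivial for $x\le0$, and for $0<x<\tau$ its right side does not decrease when $\tau$ is replaced by $x$. In Section~\ref{cantelli} we check in this way that $\wt\B$ is a supersolution. Thus $\B\le\wt\B$.

\subsection{Continuity and monotonicity of $\B$}
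\label{reg}
The following fact is proved in Section~\ref{lemmaproof}.

\medskip\noindent
\textbf{Lemma.} \emph{Let $B$ be non-increasing on an open interval $\Delta$ and satisfy \eqref{bell2} whenever all three arguments lie in $\Delta$. Then there is a non-negative non-decreasing function $w$ on $\Delta$ such that}
$$
B(x)-B(y)=\int_x^yw(u)e^{-u^2/2}\,du,\qquad x,y\in\Delta .
$$

Clearly $\B$ is non-increasing, and the test function $0$ shows that $\B=1$ on $(-\infty,0]$. Since $0\le\B\le\wt\B$, it tends to $0$ at $+\infty$. The Lemma therefore gives
\begin{equation}
\label{rep}
\B(x)=\int_x^\infty w(u)e^{-u^2/2}\,du,\qquad x\in\R .
\end{equation}
So $\B$ is continuous. If $w(x)=0$ for some $x>0$, then $w=0$ on $[0,x]$ and $\B(x)=1>\wt\B(x)$, which is impossible. Hence $w>0$ on $(0,\infty)$, and $\B$ is positive and strictly decreasing on $[0,\infty)$.

By \eqref{rep}, the ratio $\B(x)/\Phi(x)$ is the average of $w$ over $(x,\infty)$ with respect to the measure $e^{-u^2/2}du$. Since $w$ is non-decreasing, so is this ratio.

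\subsection{$\B=c\Phi$ on $[\sqrt3,\infty)$}
Let $c=\B(\sqrt3)/\Phi(\sqrt3)>0$ and $B=\min\{\B,c\Phi\}$. By the monotonicity of $\B/\Phi$, we have $B=\B$ on $(-\infty,\sqrt3]$ and $B=c\Phi$ on $[\sqrt3,\infty)$. The function $\Phi$ satisfies \eqref{bell2} for $x\ge\sqrt3$ (Section~\ref{gauss}). Thus at every point $x$ the function $B$ agrees with a majorant of itself that satisfies \eqref{bell2} at $x$. It follows that $B$ is a supersolution. Hence $\B\le B$, that is, $\B=B$.

\subsection{$\B=1-\A^{-1}$ on $[0,1]$}
\label{main}
By \eqref{lower} and continuity, $\B\ge1-\A^{-1}$ on $[0,1]$. For the opposite inequality we show that
\begin{equation}
\label{cand}
B(x)=\begin{cases}
1-\A^{-1}(x),&x\in[0,1],\\
\wt\B(x),&x\notin[0,1],
\end{cases}
\end{equation}
is a supersolution. It is continuous and non-increasing. Since $\A(t)\le2t$,
\begin{equation}
\label{lin}
B(x)\le1-\frac x2\le\frac1{1+x^2},\qquad0\le x\le1,
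\end{equation}
so $B\le\wt\B$ everywhere. It remains to verify \eqref{bell} for $0\le a\le b$.

\emph{Case 1: $b\le1$.} With $a=\A(s)$ and $b=\A(t)$, this is exactly \eqref{mid}.

\emph{Case 2: $ab\ge1$.} Here $M[a,b]\ge1$ by \eqref{Mfacts}, so
$$
2B(M[a,b])=2\wt\B(M[a,b])\ge\wt\B(a)+\wt\B(b)\ge B(a)+B(b).
$$

\emph{Case 3: $b>1$ and $ab<1$.} This is reduced to Case~1 in Section~\ref{mixed}.

Thus $\B=1-\A^{-1}$ on $[0,1]$. If $x\in[0,1]$ and $\B(x)$ is a binary rational, then $x=\A(t)$ with $t=1-\B(x)\in D$, and $F_t$ is extremal by \eqref{lower}. This proves the theorem.

\subsection{$\B'$ jumps on a dense subset of $[0,1]$}
Let $x=\A(t)$ with $t\in D\cap(0,\frac12)$. For large $n$ put
$$
y_n=\A(t-2^{-n}),\qquad z_n=\A(t+2^{-n}),\qquad\eps_n=x-M[y_n,z_n].
$$
By \eqref{mid}, $\eps_n\ge0$. Since $y_{n+1}=M[y_n,x]$ and $z_{n+1}=M[x,z_n]$, the strict form of \eqref{exch} for the points $y_n,x,x,z_n$ gives
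$$
x-\eps_{n+1}<M[x-\eps_n,x]\le x-\eps_n/2 .
$$
So $2^n\eps_n$ increases strictly and cannot tend to $0$.

Suppose that the function $w$ in \eqref{rep} were continuous at $x$. Then $\B'(x)$ would exist and be non-zero, so $\A$ would be differentiable at $t$. This would give $M[y_n,z_n]=\frac12(y_n+z_n)+O(4^{-n})=x+o(2^{-n})$, a contradiction. Hence $w$, and with it $\B'$, jumps at $x$.

\section{Level 3: Proofs of the auxiliary statements}

\subsection{The inequality $\A(\frac{s+t}2)\ge M[\A(s),\A(t)]$}
\label{midproof}
By continuity it suffices to consider $s<t$ in $D_n$. We use induction on $n$; for $n=1$ there is equality.

Let $n\ge2$. For $r\in D_n$ put $r^\pm=r$ if $r\in D_{n-1}$, and $r^\pm=r\pm2^{-n}$ otherwise. In either case $r^\pm\in D_{n-1}$ and $\A(r)=M[\A(r^-),\A(r^+)]$. Also $s^-\le s^+\le t^-\le t^+$. The exchange inequality, the induction hypothesis, and the monotonicity of $M$ give
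\begin{align*}
M[\A(s),\A(t)]&\le M\bigl[M[\A(s^-),\A(t^+)],\,M[\A(s^+),\A(t^-)]\bigr]\\
&\le M\Bigl[\A\Bigl(\frac{s^-+t^+}2\Bigr),\,\A\Bigl(\frac{s^++t^-}2\Bigr)\Bigr].
\end{align*}
The last two arguments of $\A$ lie in $D_n$, differ by $0$ or $2^{-n}$, and have average $\frac{s+t}2$. By \eqref{rec}, the last expression equals $\A(\frac{s+t}2)$.

\subsection{Proof of the Lemma}
\label{lemmaproof}
Take a non-negative $\varphi\in C_c^\infty(\Delta)$ and a small $\tau>0$, and put $\sigma=\sqrt{1-\tau^2}$. Multiply \eqref{bell2} by $\varphi(x)$, integrate, and substitute $u=X(x,\pm\tau)$ in the two terms on the right. This gives
$$
\int_\Delta B(u)\bigl[\sigma\varphi(\sigma u+\tau)+\sigma\varphi(\sigma u-\tau)-2\varphi(u)\bigr]\,du\le0 .
$$
The bracket is supported in a fixed compact subset of $\Delta$ and equals $\tau^2(\varphi''-(u\varphi)')+o(\tau^2)$ uniformly. Hence $B''+uB'\le0$, or equivalently $(e^{u^2/2}B')'\le0$, in the sense of distributions.

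So the distribution $w=-e^{u^2/2}B'$ is a non-decreasing function. It is non-negative because $B$ is non-increasing. Thus $B$ agrees almost everywhere with a continuous primitive of $-we^{-u^2/2}$. Being monotone, it agrees with this primitive everywhere on $\Delta$.

\subsection{The Bellman inequality for $b>1$, $0\le ab<1$}
\label{mixed}
Here $B$ is the function \eqref{cand}. We compare $B-\frac12$ with
$$
\Gamma(x)=\frac{1-x^2}{1+3x^2}=\int_x^1\frac{8u\,du}{(1+3u^2)^2},
\qquad\Gamma(M[a,b])=\frac{1-ab}{1+a^2+ab+b^2}.
$$
The function $(1+\Gamma)/2$ and the derivative computation below are used in \cite[\S2.7]{NVV} for the boundary case $a=0$. They turn out to be enough for every $a$.

By Case~1, the Lemma applies to $B$ on $(0,1)$; let $w$ be the function it provides. Then $(B(x)-\frac12)/\Gamma(x)$ is the average over $(x,1)$, with respect to the measure $-d\Gamma$, of
$$
w(u)\cdot\frac{e^{-u^2/2}(1+3u^2)^2}{8u}.
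$$
The logarithmic derivative of the second factor is
$$
\frac{12u}{1+3u^2}-u-\frac1u=\frac{3u^2(1-u^2)+(5u^2-1)}{u(1+3u^2)},
$$
which is non-negative on $[1/\sqrt5,1]$. Therefore $(B-\frac12)/\Gamma$ is non-decreasing on $[1/\sqrt5,1)$.

Put $x=M[a,b]$ and $z=M[a,1]$. By \eqref{Mfacts}, $1/\sqrt5=M[0,1]\le z\le x<1$, so $\theta=\Gamma(x)/\Gamma(z)$ lies in $(0,1]$. The monotonicity just proved and Case~1 for the pair $(a,1)$ give
$$
2B(x)-1\ge\theta\,(2B(z)-1)\ge\theta\,\bigl(B(a)-\tfrac12\bigr).
$$
Since $1\le b\le\frac12(1+b^2)$, we have $a^2+ab\le\frac12(a^2+a)(1+b^2)$, and so
$$
\frac{\theta(1-a)}2=\frac{(1-ab)(2+a+a^2)}{2(1+a^2+ab+b^2)}\ge\frac{1-ab}{1+b^2}.
$$
Finally, $B(a)-\frac12\le\frac{1-a}2$ by \eqref{lin}. Together these estimates yield
\begin{align*}
2B(x)-B(a)-B(b)&\ge\frac12-(1-\theta)\Bigl(B(a)-\frac12\Bigr)-\frac1{1+b^2}\\
&\ge\frac a2+\frac{\theta(1-a)}2-\frac1{1+b^2}
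\ge\frac a2-\frac{ab}{1+b^2}\ge0 .
\end{align*}

\section{Level 4: The elementary inequalities}

\subsection{The exchange inequality}
\label{exchproof}
We choose coordinates in which the exchange is a transposition of two variables. Write
\begin{align*}
x_1&=m-\alpha-\beta+\gamma,&x_3&=m+\alpha-\beta-\gamma,\\
x_2&=m-\alpha+\beta-\gamma,&x_4&=m+\alpha+\beta+\gamma .
\end{align*}
We may assume that the $x_i$ are not all equal, so that $0<m<1$. The inequalities $x_1\le x_2\le x_3\le x_4$ and $x_1+x_2\ge0$ give
\begin{equation}
\label{order}
|\gamma|\le\beta\le\alpha\le m .
\end{equation}
Let $N$ be the left side of \eqref{exch}. Interchanging $\alpha$ and $\gamma$ interchanges $x_1$ and $x_3$ and fixes $x_2$ and $x_4$, so it turns $N$ into the right side. We shall find a formula for $N$ in which only one parameter is affected by this interchange.

The inner means in $N$ are $(m-\alpha)/p$ and $(m+\alpha)/q$, where
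$$
p=\sqrt{1+(\beta-\gamma)^2},\qquad q=\sqrt{1+(\beta+\gamma)^2}.
$$
From \eqref{Mfacts} and $q^2-p^2=4\beta\gamma$ we get
$$
\frac1{N^2}-1=\frac{4pq\,(pq+\alpha^2-m^2)}{\bigl(m(p+q)-\alpha(q-p)\bigr)^2}
=\frac{4pq\,(p+q)^2(pq+\alpha^2-m^2)}{\bigl(m(p+q)^2-4\alpha\beta\gamma\bigr)^2}.
$$
To remove the square roots, define $\eta=\eta(\gamma)>0$ by
$$
\frac1\eta-\beta^2\eta=1+\gamma^2-\beta^2 .
$$
The left side decreases strictly in $\eta$. It equals $2-\beta^2/2$ at $\eta=\frac12$ and $1-\beta^2$ at $\eta=1$. So for $|\gamma|\le1$ the number $\eta(\gamma)$ lies in $[\frac12,1]$ and decreases strictly as $|\gamma|$ grows. Since $p^2q^2=(1+\gamma^2-\beta^2)^2+4\beta^2$ and $p^2+q^2=2(1+\beta^2+\gamma^2)$, we have
$$
pq=\frac1\eta+\beta^2\eta=1+\gamma^2-\beta^2+2\beta^2\eta,\qquad
(p+q)^2=4\Bigl(\frac1\eta+\beta^2\Bigr).
$$
Substituting, we obtain $N^{-2}-1=W(\eta(\gamma))$, where
\begin{gather*}
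W(\eta)=\frac{(1+\beta^2\eta^2)(1+\beta^2\eta)(L+2\beta^2\eta)}{(m+K\eta)^2},\\
K=m\beta^2-\alpha\beta\gamma,\qquad L=1+\alpha^2+\gamma^2-\beta^2-m^2 .
\end{gather*}

This computation did not use the order of the $x_i$, and $K$ and $L$ are symmetric in $\alpha$ and $\gamma$. Hence the right side $N'$ of \eqref{exch} satisfies $(N')^{-2}-1=W(\eta(\alpha))$ with the \emph{same} function $W$. As $\eta(\alpha)\le\eta(\gamma)$, it remains to see that $W$ is non-decreasing on $[\frac12,1]$.

By \eqref{order} and $m<1$, we have $0<L\le1$ and $0\le K\le2m\beta^2$. Write
$$
W(\eta)=\frac{(1+\beta^2\eta^2)(1+\beta^2\eta)}{1+2\beta^2\eta}\cdot
\frac{L+2\beta^2\eta}{1+2\beta^2\eta}\cdot
\Bigl(\frac{1+2\beta^2\eta}{m+K\eta}\Bigr)^2 .
$$
All three factors are positive. The second is non-decreasing because $L\le1$, and the third because $K\le2m\beta^2$. The first has logarithmic derivative
$$
\beta^2\Bigl(\frac{2\eta}{1+\beta^2\eta^2}+\frac1{1+\beta^2\eta}-\frac2{1+2\beta^2\eta}\Bigr).
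$$
For $\frac12\le\eta\le1$, each of the first two fractions is at least $1/(1+2\beta^2\eta)$. So this derivative is non-negative, and it is positive if $\beta>0$. This proves \eqref{exch}.

If $x_1<x_2$ and $x_3<x_4$, then $|\gamma|<\beta\le\alpha$. In that case $W$ increases strictly and $\eta(\alpha)<\eta(\gamma)$, so \eqref{exch} is strict.

\subsection{The Bellman inequality for $\wt\B$}
\label{cantelli}
For $a,b\ge0$,
\begin{align*}
2\wt\B(M[a,b])-\wt\B(a)-\wt\B(b)
&=\frac{2(1-ab)}{2+a^2+b^2}-\frac{1-a^2b^2}{(1+a^2)(1+b^2)}\\
&=\frac{(1-ab)^2(a-b)^2}{(2+a^2+b^2)(1+a^2)(1+b^2)}\ge0 .
\end{align*}

\subsection{The Bellman inequality for $\Phi$ when $x\ge\sqrt3$}
\label{gauss}
We follow \cite[\S2.6]{NVV}. There is equality in \eqref{bell2} at $\tau=0$. With $y=x\tau/(1-\tau^2)$,
$$
\frac{\partial}{\partial\tau}\bigl[\Phi(X(x,-\tau))+\Phi(X(x,\tau))\bigr]
=\frac{2(\sinh y-x\tau\cosh y)}{(1-\tau^2)^{3/2}}\,
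\exp\Bigl(-\frac{x^2+\tau^2}{2(1-\tau^2)}\Bigr).
$$
So it suffices to show that $\tanh y\le x\tau$ for $0\le\tau<1$. This is clear if $x\tau\ge1$. If $x\tau<1$, then $x^{2k}\ge3^k\ge2k+1$ gives
$$
\operatorname{artanh}(x\tau)=x\tau\sum_{k\ge0}\frac{x^{2k}}{2k+1}\,\tau^{2k}
\ge x\tau\sum_{k\ge0}\tau^{2k}=y,
$$
as required.

\end{document}
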